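\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{m-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
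\title[Monochromatic waves in the optimal range]{Nodal set of monochromatic waves: the optimal range and the exact constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Romaniega and Sartori proved that a sum of $N$ plane waves in $\R^m$, with rationally independent directions, has the nodal statistics of the Random Wave Model in the ball of radius $R$ when first $R\to\infty$ and then $N\to\infty$. We determine how large $R$ has to be. For almost every sequence of directions the asymptotics hold, for all phases simultaneously, as soon as $R^{m-1}/N\to\infty$, and no sequence of directions achieves a larger range. We also give an explicit solution of the Helmholtz equation which attains the Nazarov--Sodin constant exactly. Both results use a general theorem: local convergence to the Gaussian field implies the asymptotic law for the number of nodal domains, in every dimension and with no further hypothesis. Given an $L^2$ bound, it also implies the law for the nodal volume.
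\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Random Wave Model and the nodal set}
Let $M$ be a closed Riemannian manifold of dimension $m\ge2$ with chaotic geodesic flow. Berry's Random Wave Model (RWM) \cite{Be} predicts that a Laplace eigenfunction of $M$ with large eigenvalue looks, at the scale of its wavelength, like the centred Gaussian field $F_\mu$ on $\R^m$ with covariance
\begin{equation}\label{cov}
\E[F_\mu(x)F_\mu(y)]=\int_{\Sp}e(\ip{\xi}{x-y})\,d\mu(\xi),\qquad e(t):=e^{2\pi it},
\end{equation}
where $\mu=\sigma$ is the uniform probability measure on the sphere. Every symmetric probability measure $\mu$ on $\Sp$ defines such a field, and its samples solve the Helmholtz equation
\begin{equation}\label{helm}
\Delta u+4\pi^2u=0 .
\end{equation}

For a real solution $u$ of \eqref{helm} on $\R^m$, let $\cN(u,R)$ be the number of nodal domains (components of $\{u\ne0\}$) whose closure lies in the ball $B(R)$, and let $\cV(u,R):=\cH^{m-1}(\{u=0\}\cap B(R))$. The model predicts the densities
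\[
c_{NS}(\mu):=\lim_{R\to\infty}\frac{\E\,\cN(F_\mu,R)}{\vol B(R)},\qquad
c(\mu):=\frac{\E\,\cV(F_\mu,R)}{\vol B(R)}=\frac{\E|\nabla F_\mu(0)|}{\sqrt{2\pi}} .
\]
The first is the constant of Nazarov and Sodin \cite{NS}, who proved that $c_{NS}(\sigma)>0$. The second comes from the Kac--Rice formula.

Bourgain \cite{Bo14} verified the first prediction for certain deterministic eigenfunctions of the two-dimensional torus. Romaniega and Sartori \cite{RS} verified both, in an iterated limit, for sums of plane waves in $\R^m$. Here we replace their iterated limit by the optimal joint limit, and we show that the nodal asymptotics follow from the RWM itself.

\subsection{The eigenfunctions}
Given directions $r_1,r_2,\ldots\in\Sp$ and \emph{phases} $a=(a_n)$, that is, complex numbers of modulus one, set
\begin{equation}\label{f}
f_{N,a}(x):=\sqrt{\frac2N}\,\sum_{n=1}^N\re\big(a_ne(\ip{r_n}{x})\big),\qquad
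\mu_N:=\frac1{2N}\sum_{n=1}^N(\delta_{r_n}+\delta_{-r_n}).
\end{equation}
A translate of $f_{N,a}$ is again of this form, with other phases. So a statement which is uniform in the phases is also uniform in the centre of the ball.

The main theorem of \cite{RS} concerns directions which are linearly independent over $\mathbb Q$, with $\mu_N\to\mu$ weakly. It states that
\begin{equation}\label{RS}
\lim_{N\to\infty}\limsup_{R\to\infty}\left|\frac{\cN(f_{N,a},R)}{\vol B(R)}-c_{NS}(\mu)\right|=0,
\end{equation}
and the analogue for $\cV$ is proved there too. The argument gives no relation between $N$ and $R$. Whether a limit of the functions \eqref{f} can attain the constant exactly is discussed in \cite[Section 7.1]{RS}, where natural candidates are shown to fail.

\subsection{Statement of main results, the nodal set of $f$}
Our first result locates the threshold for \eqref{RS} at $R\asymp N^{1/(m-1)}$.

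\begin{thm}\label{thm:range}
Let $m\ge2$.
\begin{enumerate}
\item[(i)] For $\sigma^{\otimes\mathbb N}$-almost every sequence $(r_n)$, as $N\to\infty$ and $R^{m-1}/N\to\infty$,
\[
\sup_a\left|\frac{\cN(f_{N,a},R)}{\vol B(R)}-c_{NS}(\sigma)\right|\to0,\qquad
\sup_a\left|\frac{\cV(f_{N,a},R)}{\vol B(R)}-c(\sigma)\right|\to0 .
\]
\item[(ii)] For every $\beta>0$ there are $\delta>0$ and $N_0$ with the following property. Let $N\ge N_0$ and $R=\beta N^{1/(m-1)}$, and let $r_1,\dots,r_N$ be arbitrary. Then there are phases $a,a'$ and a radius $R'\in[R,2R]$ such that
\[
\left|\frac{\cN(f_{N,a},R')}{\vol B(R')}-c_{NS}(\sigma)\right|\ge\delta,\qquad
\frac{\cV(f_{N,a'},R)}{\vol B(R)}\le c(\sigma)-\delta .
\]
\end{enumerate}
\end{thm}

\begin{rem}
In (i) the phases may depend on the directions, on $N$ and on $R$. An exceptional set of sequences is unavoidable, because rational independence alone gives no range at all; see Section \ref{sec:norange}. The version of (i) for other measures $\mu$ follows from Theorems \ref{thm:RWM} and \ref{thm:transfer} below.
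\end{rem}

Our second result involves no randomness. For one explicit choice of directions and phases, the two limits in \eqref{RS} may be taken in any manner, and $N$ may be infinite.

\begin{thm}\label{thm:explicit}
Let $\mu$ be a symmetric probability measure on $\Sp$, let $(r_n)$ be the sequence defined in Section \textup{\ref{sec:example}}, and put
\[
u_N(x):=\sum_{n=1}^N(-1)^n\cos(2\pi\ip{r_n}{x}),\qquad u_\infty:=\lim_{N\to\infty}u_{2N}.
\]
The limit exists locally uniformly, solves \eqref{helm}, and satisfies $|u_\infty(x)|\lesssim\log(2+|x|)$. As $\min(N,R)\to\infty$, with $N\in\mathbb N\cup\{\infty\}$,
\[
\frac{\cN(u_N,R)}{\vol B(R)}\to c_{NS}(\mu),\qquad \frac{\cV(u_N,R)}{\vol B(R)}\to c(\mu).
\]
In particular, the single function $u_\infty$ attains both constants exactly.
\end{thm}

\subsection{De-randomisation}
Let $\sH$ be the space of real solutions of \eqref{helm} on $\R^m$, with the topology of locally uniform convergence, and write $\tau_xu:=u(x+\cdot)$. Let $u_j\in\sH$ and $R_j\to\infty$. We say that $(u_j,R_j)$ \emph{satisfies the RWM with measure $\mu$} if $\tau_xu_j\to F_\mu$ in law in $\sH$ when $x$ is uniform in $B(R_j)$. This is the convergence used in \cite{RS}. We shall also use the condition
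\begin{equation}\label{L2}
\limsup_{j\to\infty}R_j^{-m}\int_{B(2R_j)}u_j^2<\infty .
\end{equation}
The range of $R$ is governed by the function
\[
\cE(R)=\cE_\mu(R):=\iint e^{-\pi R^2|\xi-\xi'|^2}\,d\mu(\xi)\,d\mu(\xi').
\]
Note that $\cE_\sigma(R)\asymp R^{1-m}$ for $R\ge1$.

\begin{thm}\label{thm:RWM}
Let $\mu$ be a symmetric probability measure on $\Sp$ without atoms. For $\mu^{\otimes\mathbb N}$-almost every $(r_n)$ the following holds. If $N_j\to\infty$ and $N_j\cE(R_j)\to0$, and $a^{(j)}$ are any phases, then $(f_{N_j,a^{(j)}},R_j)$ satisfies \eqref{L2} and the RWM with measure $\mu$.
\end{thm}

In \cite{RS} the passage from the RWM to the nodal set needs moment bounds for the doubling index, which come from rational independence. The next theorem removes this requirement.

\begin{thm}\label{thm:transfer}
Let $(u_j,R_j)$ satisfy the RWM with a symmetric probability measure $\mu$. Then
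\begin{enumerate}
\item[(i)] $\cN(u_j,R_j)/\vol B(R_j)\to c_{NS}(\mu)$;
\item[(ii)] if \eqref{L2} holds, then $\cV(u_j,R_j)/\vol B(R_j)\to c(\mu)$.
\end{enumerate}
\end{thm}

The same proof works on manifolds. Let $M$ be closed and connected, and let
\[
\Delta f_j+4\pi^2R_j^2f_j=0,\qquad \int_Mf_j^2=\vol M,\qquad R_j\to\infty .
\]
Put $G_j(y):=f_j(\exp_x(Uy/R_j))$, where $(x,U)$ is uniform on the bundle of orthonormal frames. Berry's conjecture in the form of \cite{ABL,In} says that $G_j\to F_\sigma$ in law. We also allow Dirichlet eigenfunctions of a bounded domain $M\subset\R^m$. In that case $G_j(y)$ is $f_j(x+y/R_j)$, cut off smoothly at $|y|\asymp R_j\dist(x,\partial M)$ as in \cite{In}.

\begin{thm}\label{thm:manifold}
Suppose that $G_j\to F_\sigma$ in law in $C^1_{\rm loc}(\R^m)$. Then
\begin{enumerate}
\item[(i)] $f_j$ has $(c_{NS}(\sigma)+o(1))\vol(M)R_j^m$ nodal domains;
\item[(ii)] if $M$ is closed and real-analytic, then $\cH^{m-1}(\{f_j=0\})=(c(\sigma)+o(1))\vol(M)R_j$.
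\end{enumerate}
\end{thm}

\subsection{Topologies and nesting trees}
For a bounded nodal domain $\Omega$ of $u$, let $\widehat\Omega$ be the union of $\overline\Omega$ with the bounded components of $\R^m\setminus\overline\Omega$. We call $\Omega$ \emph{regular} if $u$ has no singular zero in $\widehat\Omega$. Its \emph{type} is then the pair formed by the diffeomorphism class of the nodal component $\partial\widehat\Omega$ and the rooted tree of the nodal domains inside $\widehat\Omega$; compare \cite{SW}. For a set $\cS$ of types, let $\cN(u,\cS,R)$ count the regular domains with type in $\cS$ and closure in $B(R)$. Put $c(\cS,\mu):=\lim_{R\to\infty}\E\,\cN(F_\mu,\cS,R)/\vol B(R)$.

\begin{thm}\label{thm:types}
If $(u_j,R_j)$ satisfies the RWM with measure $\mu$, then for every $\cS$
\[
\cN(u_j,\cS,R_j)/\vol B(R_j)\to c(\cS,\mu).
\]
In particular, Theorems \textup{\ref{thm:range}(i)} and \textup{\ref{thm:explicit}} also hold for these counts.
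\end{thm}

When $\cS$ consists of all types, $c(\cS,\mu)=c_{NS}(\mu)$. So irregular domains are negligible, and the convention adopted for them does not matter.

\subsection{An explicit sequence of directions}\label{sec:example}
Take any sequence $\xi_j\in\Sp$ which is equidistributed with respect to $\mu$. For $m=2$ and $\mu=\sigma$ one may take $\xi_j=(\cos j,\sin j)$. Write $\xi_j=\big(s_j,\sqrt{1-s_j^2}\,\theta_j\big)$, with $\theta_j$ a unit vector of $\R^{m-1}$. Define
\[
t_{2j-1}:=4^{1-2j}\Big(2\Big\lfloor\tfrac12\,4^{2j-1}\big(1-\tfrac1j\big)s_j\Big\rfloor+1\Big),\qquad t_{2j}:=t_{2j-1}+4^{-2j},
\]
and $r_n:=\big(t_n,\sqrt{1-t_n^2}\,\theta_j\big)$ for $n\in\{2j-1,2j\}$. For these $n$ we have $|t_n-(1-1/j)s_j|\le5\cdot16^{-j}$, and so $|t_n|\le1-1/(2j)$. It follows that
\begin{equation}\label{rn}
4^nt_n\text{ is an odd integer},\qquad |r_{2j}-r_{2j-1}|\le\sqrt{2j}\,16^{-j},\qquad \mu_N\to\mu .
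\end{equation}
Only these three properties will be used.

\subsection{Plan of the proofs}
\emph{Proof of Theorem \textup{\ref{thm:RWM}}, Section \textup{\ref{sec:derand}}.} Moments are of no use in our range. For instance, if all $a_n=1$, the peak of $f_{N,a}$ at the origin makes its high moments on $B(R)$ unbounded when $R$ is a power of $N$. We work instead with characteristic functions and add the plane waves one at a time. A wave is skipped if it correlates with the exponential of the sum built so far. For fixed phases, the probability of skipping a positive proportion of the waves is small enough to allow a union bound over the phases.

\emph{Proof of Theorems \textup{\ref{thm:transfer}--\ref{thm:types}}, Sections \textup{\ref{sec:count}} and \textup{\ref{sec:volume}}.} The number of nodal domains is the integral of $1/\vol\Omega_x$, where $\Omega_x$ is the domain containing $x$. This integrand is bounded, by the Faber--Krahn inequality, and it is continuous at almost every sample of $F_\mu$. Long and narrow domains therefore need no separate treatment. For the volume, a covering argument shows that the nodal set cannot concentrate on a set of small density.

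\emph{Proof of Theorems \textup{\ref{thm:range}} and \textup{\ref{thm:explicit}}, Sections \textup{\ref{sec:range}} and \textup{\ref{sec:explicit}}.} Two waves with nearby directions and opposite phases cancel near the origin. Below the threshold we use this to switch off, on a fixed fraction of $B(R)$, almost all directions outside a small cap. In the explicit example the same cancellation leaves only about $\log_4R$ waves active in $B(R)$.

\subsection{Related work}
\emph{De-randomisation.} The method of \cite{Bo14} was developed by Buckley and Wigman \cite{BW} and carried to $\R^m$ in \cite{RS}. These works use the method of moments. Ours is a variant of Lindeberg's method. In Section \ref{sec:explicit} it amounts to the lacunary central limit theorem of Salem and Zygmund \cite{SZ}. The idea that a random set of frequencies can be good for all coefficients at once goes back to Bourgain's work on $\Lambda(p)$ sets \cite{Bo89}. Almost sure central limit theorems with random \emph{coefficients} are applied to nodal sets in \cite{AP}.

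\emph{Nodal domains.} Ingremeau \cite{In} proved the lower bound in Theorem \ref{thm:manifold}(i) for Euclidean domains. He obtained the matching upper bound for analytic planar domains, using Yau's bound on the nodal length, and expected it to hold in general. Yau's upper bound has recently been reported to fail for smooth metrics in dimensions three and four \cite{OAI}; our proof does not use it. The identity $c_{NS}=\E[1/\vol\Omega_0]$, familiar from percolation, is pointed out in \cite[Section 1.1.3]{NS}. What we add is its use under weak convergence, in place of the semi-locality estimate of \cite{RS}, which relies on \cite{CLMM}. The continuity of $c_{NS}(\mu)$ in $\mu$, which we obtain along the way, is due to Kurlberg and Wigman \cite{KW} for $m=2$.

\emph{Nodal volume.} Concentration of the nodal volume was excluded in \cite{RS} for the waves \eqref{f}, in \cite{Sa} for flat toral eigenfunctions along a density one set of eigenvalues, and in \cite{KSW} for random band-limited functions. Each argument uses the structure of its model. Like them, we rely on the local bound of Donnelly and Fefferman \cite{DF}.

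\subsection{Notation}
We write $A\lesssim B$ for $A\le CB$. The constant may depend on $m$, on $M$, and on any parameters shown as subscripts. The volume of a set $E$ is $|E|$, and $tB$ is the ball concentric with $B$ and $t$ times as large. For an arbitrary ball $B$ we define $\cN(u,B)$, $\cN(u,\cS,B)$ and $\cV(u,B)$ in the obvious way. If $u(0)\neq0$, then $\Omega(u)$ denotes the nodal domain containing $0$ and $d(u)$ its diameter.

\section{Preliminaries}

\subsection{Gaussian fields background}
Formula \eqref{cov} defines $F_\nu$ for every finite symmetric measure $\nu\ne0$ on $\Sp$. Multiplying $\nu$ by a constant does not affect the nodal set, and we define $c_{NS}(\nu)$ and $c(\nu)$ by normalising $\nu$.

Let $V$ be the span of the support of $\nu$. The field is constant along $V^\perp$, and $(F_\nu,\nabla_VF_\nu)(x)$ is a non-degenerate Gaussian vector. By Bulinskaya's lemma \cite[Lemma 6]{NS}, almost surely $F_\nu$ has no singular zero. The Kac--Rice formula \cite[Chapter 6]{AW} shows that the expected nodal volume is $c(\nu)$ times Lebesgue measure.

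For a probability measure $\nu$ we have $c(\nu)=(2\pi)^{-1/2}\E\ip{\Sigma Z}{Z}^{1/2}$, where $Z$ is a standard Gaussian vector and $\Sigma=4\pi^2\int\xi\xi^{T}d\nu$. Hence $c$ is continuous in $\nu$. Averaging $\Sigma$ over rotations and using the strict concavity of the square root, we get
\begin{equation}\label{cmax}
c(\nu)\le c(\sigma),\qquad c(\delta_\zeta+\delta_{-\zeta})=2<c(\sigma)\quad(\zeta\in\Sp).
\end{equation}

\subsection{Weak convergence}
Solutions of \eqref{helm} satisfy the interior estimate
\begin{equation}\label{elliptic}
\|u\|^2_{C^s(B(x,1))}\lesssim_s\int_{B(x,2)}u^2 .
\end{equation}
So convergence in $\sH$ is the same as convergence in $C^s_{\rm loc}$, for any $s$. Together with Markov's inequality and the Arzel\`a--Ascoli theorem, \eqref{elliptic} also gives tightness in the following situation.

\begin{lem}\label{lem:tight}
Let $G_j$ be random elements of $\sH$ with $\limsup_j\E\int_{B(W)}G_j^2<\infty$ for every $W$. If the finite-dimensional distributions of $G_j$ converge to those of $F_\nu$, then $G_j\to F_\nu$ in law in $\sH$.
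\end{lem}

\subsection{Doubling index}
We use the following form of the theorem of Donnelly and Fefferman \cite[Proposition 6.7]{DF}; see also \cite{Lin}. Let $H\not\equiv0$ be harmonic on $\R^{m+1}$, or on $M\times\R$ with $M$ closed and real-analytic. Let $\tilde B$ be a ball of radius $\varrho$, where $\varrho\le\varrho_0(M)$ in the second case. Then
\[
\cH^m(\{H=0\}\cap\tilde B)\lesssim\varrho^m\Big(1+\log\frac{\sup_{4\tilde B}|H|}{\sup_{2\tilde B}|H|}\Big).
\]
Let $u\not\equiv0$ solve \eqref{helm} on $\R^m$, or on the rescaled manifold $(M,R^2g)$. Apply the bound to $H=u(x)e^{2\pi t}$ and to the ball of radius $2r$ about $(x,0)$, which contains $B(x,r)\times(-r,r)$. This gives
\begin{equation}\label{DF}
\cV(u,B(x,r))\lesssim r^{m-1}\Big(r+\log\frac{\sup_{B(x,8r)}|u|}{\sup_{B(x,r)}|u|}\Big)\qquad(r\ge1),
\end{equation}
where $2r\le\varrho_0R$ in the case of a manifold.

\subsection{Additional tools}
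By the Faber--Krahn inequality, every bounded nodal domain of $u\in\sH$ has volume $\gtrsim1$. Similarly, every nodal domain of the eigenfunction $f_j$ of Theorem \ref{thm:manifold} has volume $\gtrsim R_j^{-m}$; see \cite{BM}. We also need the usual stability of regular zero sets.

\begin{lem}\label{lem:stable}
Let $u_j\to u$ in $C^1_{\rm loc}(\R^m)$ be smooth functions. Suppose that $u(0)\ne0$ and that $u$ has no singular zero. Then:
\begin{enumerate}
\item[(a)] every compact subset of $\Omega(u)$ lies in $\Omega(u_j)$ for large $j$;
\item[(b)] if $\Omega(u)$ is bounded, then for large $j$ the domains $\Omega(u_j)$ lie in a fixed ball and are regular of the same type as $\Omega(u)$, and $|\Omega(u_j)|\to|\Omega(u)|$;
\item[(c)] $\int_{\{u_j=0\}}\varphi\,d\cH^{m-1}\to\int_{\{u=0\}}\varphi\,d\cH^{m-1}$ for every $\varphi\in C_c(\R^m)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), enlarge the set to a compact connected subset of $\Omega(u)$ containing $0$; on it $|u|$ is bounded below. For (c), the implicit function theorem shows that near each zero of $u$ the sets $\{u_j=0\}$ are graphs converging in $C^1$. For (b), choose a compact neighbourhood $Q$ of $\widehat{\Omega(u)}$ which contains no further zero of $u$. For large $j$, the functions $u+t(u_j-u)$, $0\le t\le1$, have no singular zero in $Q$ and no zero on $\partial Q$. Thom's isotopy theorem (see \cite[Theorem 3.1]{EP}) gives diffeomorphisms of $Q$, tending uniformly to the identity, which carry $\{u=0\}\cap Q$ onto $\{u_j=0\}\cap Q$.
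\end{proof}

\section{De-randomisation, proof of Theorem \ref{thm:RWM}}\label{sec:derand}

\subsection{Characteristic functions}
For $b\in\mathbb C^N$ put
\[
X_n(x):=\sqrt{\tfrac2N}\re\big(b_ne(\ip{r_n}{x})\big),\qquad S_b:=\sum_{n\le N}X_n,\qquad \gamma(b):=\exp\Big(-\frac1{2N}\sum_{n\le N}|b_n|^2\Big).
\]

\begin{lem}\label{lem:criterion}
Let $\mu_N\to\mu$ and $N_j,R_j\to\infty$, and let $u_j=f_{N_j,a^{(j)}}$ satisfy \eqref{L2}. Suppose that for every integer $A\ge1$
\begin{equation}\label{char}
\sup_{b\in\mathbb C^{N_j},\ \|b\|_\infty\le A}\Big|\frac1{|B(R_j)|}\int_{B(R_j)}e^{iS_b}-\gamma(b)\Big|\to0 .
\end{equation}
Then $(u_j,R_j)$ satisfies the RWM with measure $\mu$.
\end{lem}

\begin{proof}
Take finitely many $\lambda_l\in\R$ and $y_l\in\R^m$, and let $P(\xi)=\sum_l\lambda_le(\ip{\xi}{y_l})$. Then $\sum_l\lambda_lu_j(x+y_l)=S_b(x)$ with $b_n=a^{(j)}_nP(r_n)$. Moreover
\[
\gamma(b)\to\exp\Big(-\frac12\int|P|^2d\mu\Big)=\E\exp\Big(i\sum_l\lambda_lF_\mu(y_l)\Big).
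\]
So the finite-dimensional distributions converge, and Lemma \ref{lem:tight} applies because of \eqref{L2}.
\end{proof}

Let $w$ be a probability density on $\R^m$. For a measurable function $g$ with $|g|\le1$ and for $\xi\in\Sp$, define
\[
\Gamma(g,\xi):=\sum_{q\in\{\pm1,\pm2\}}\Big|\int g(x)\,e(q\ip{\xi}{x})\,w(x)\,dx\Big| .
\]
We have $e^{iX_n}=1+iX_n-X_n^2/2+O(|X_n|^3)$ and $NX_n^2=|b_n|^2+\re\big(b_n^2e(2\ip{r_n}{x})\big)$. Hence, if $|b_n|\le A$,
\begin{equation}\label{step}
\int g\,e^{iX_n}w=\Big(1-\frac{|b_n|^2}{2N}\Big)\int g\,w+O_A\big(N^{-1/2}\Gamma(g,r_n)+N^{-3/2}\big).
\end{equation}

\subsection{Gaussian weights}
For the rest of this section the $r_n$ are independent with law $\mu$, and the weight is
\[
w=w_\rho(x):=\rho^{-m}e^{-\pi|x|^2/\rho^2},\qquad\text{with}\quad k_\rho(\xi):=\int e(\ip{\xi}{x})w_\rho(x)\,dx=e^{-\pi\rho^2|\xi|^2}.
\]
Since $\mu$ has no atoms, $\cE$ decreases continuously from $1$ to $0$. Also $\cE(\rho)=\int|\widehat\mu|^2w_\rho$, so that
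\begin{equation}\label{doubling}
\cE(\rho)\le(R/\rho)^m\cE(R)\qquad(0<\rho\le R).
\end{equation}

\begin{lem}\label{lem:trace}
If $|g|\le1$ and $q\in\{\pm1,\pm2\}$, then
\[
\int\Big|\int g(x)\,e(q\ip{\xi}{x})\,w_\rho(x)\,dx\Big|\,d\mu(\xi)\le\cE(\rho)^{1/2}.
\]
In particular, $\int k_\rho(\xi-\xi')\,d\mu(\xi)\le\cE(\rho)^{1/2}$ for every $\xi'$.
\end{lem}

\begin{proof}
The left side equals $\int g\,\Phi\,w_\rho$, where $\Phi(x)=\int\vartheta(\xi)e(q\ip{\xi}{x})\,d\mu(\xi)$ for some $\vartheta$ of modulus one. Now $\int|\Phi|^2w_\rho\le\iint k_\rho(q(\xi-\xi'))\,d\mu\,d\mu\le\cE(\rho)$, and the Cauchy--Schwarz inequality gives the first claim. For the second, take $g=e(-\ip{\xi'}{\cdot})$ and $q=1$.
\end{proof}

Given $0<\eta<1$, define $\rho_N=\rho_N(\eta)$ by $N\cE(\rho_N)=\eta$. This sequence is deterministic and increasing.

\begin{lem}\label{lem:bessel}
Almost surely, for all large $N$ and all $b\in\mathbb C^N$,
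\[
\int S_b^2\,w_{\rho_N}\le\frac2N\sum_{n\le N}|b_n|^2+10\,\eta\,\|b\|_\infty^2 .
\]
\end{lem}

\begin{proof}
Bound the real part by the modulus and expand the square. It then suffices to show that $N^{-1}\sum_{n\ne n'\le N}k_{\rho_N}(r_n-r_{n'})\le5\eta$ for large $N$. Let $Q$ be a power of $2$ with $Q\le N<2Q$, and let $\rho=\rho_Q$. The quantity in question is at most
\[
Y_Q:=Q^{-1}\sum_{n\ne n'\le2Q}k_{\rho}(r_n-r_{n'}),
\]
and $\E Y_Q\le4\eta$. In the variance, two terms with the same pair of indices contribute at most $\cE(\rho)$. Two terms sharing exactly one index contribute at most $\cE(\rho)^{3/2}$, by Lemma \ref{lem:trace}. All other pairs of terms are independent. Therefore
\[
\Var Y_Q\lesssim\cE(\rho)+Q\,\cE(\rho)^{3/2}\lesssim Q^{-1/2}.
\]
This is summable over the powers of $2$. Chebyshev's inequality and the Borel--Cantelli lemma finish the proof.
\end{proof}

\subsection{All coefficients at once}

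\begin{prop}\label{prop:all}
For $A\ge1$ and $0<\eps<1$ there is $\eta\in(0,\eps^2)$ such that, almost surely, for all large $N$,
\[
\sup_{\|b\|_\infty\le A}\Big|\int e^{iS_b}\,w_{\rho_N(\eta)}-\gamma(b)\Big|\lesssim_A\eps .
\]
\end{prop}

\begin{proof}
Write $w=w_{\rho_N(\eta)}$. First fix a deterministic $b$ with $\|b\|_\infty\le A$. Put $g_0=1$ and proceed inductively. Call the index $n$ \emph{good} if $\Gamma(g_{n-1},r_n)\le\eps N^{-1/2}$, and \emph{bad} otherwise. Set
\[
g_n:=g_{n-1}e^{iX_n}\ \text{ if $n$ is good},\qquad g_n:=g_{n-1}\ \text{ if $n$ is bad}.
\]
The function $g_{n-1}$ depends only on $r_1,\dots,r_{n-1}$. By Lemma \ref{lem:trace} and Markov's inequality, the conditional probability that $n$ is bad, given these directions, is at most
\[
4\,\cE(\rho_N)^{1/2}N^{1/2}/\eps=4\sqrt\eta/\eps=:p .
\]
So all indices of a given set $I$ are bad with probability at most $p^{\#I}$. If $p<1$, the probability of having at least $\eps^2N$ bad indices is thus at most $2^Np^{\eps^2N}$.

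Choose an $\eps$-net of the disc $\{|z|\le A\}$ with at most $(3A/\eps)^2$ points, and let $\mathcal B_N$ be its $N$-th Cartesian power. Take $\eta<\eps^2$ so small that $2(3A/\eps)^2p^{\eps^2}\le1/2$. By the union bound and the Borel--Cantelli lemma, almost surely for all large $N$, every $b\in\mathcal B_N$ has fewer than $\eps^2N$ bad indices. We may also assume the conclusion of Lemma \ref{lem:bessel}, and that $N\ge A^2/\eps^2$.

Let $b\in\mathcal B_N$. Applying \eqref{step} at each good index, we find
\[
\int g_Nw=\prod_{n\text{ good}}\Big(1-\frac{|b_n|^2}{2N}\Big)+O_A(\eps+N^{-1/2})=\gamma(b)+O_A(\eps).
\]
Lemma \ref{lem:bessel}, applied to the restriction of $b$ to the bad indices, gives
\[
\int|e^{iS_b}-g_N|\,w\le\Big(\int\Big|\sum_{n\text{ bad}}X_n\Big|^2w\Big)^{1/2}\le A(2\eps^2+10\eta)^{1/2}\lesssim_A\eps .
\]
This proves the bound on $\mathcal B_N$. For general $b$, choose $b'\in\mathcal B_N$ with $\|b-b'\|_\infty\le\eps$. Then $\int|S_b-S_{b'}|^2w\le12\eps^2$ by Lemma \ref{lem:bessel}, and $|\gamma(b)-\gamma(b')|\lesssim_A\eps$.
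\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:RWM}}
Almost surely $\mu_N\to\mu$. Also, almost surely the conclusions of Proposition \ref{prop:all} and of Lemma \ref{lem:bessel}, with the corresponding $\eta$, hold for all integers $A\ge1$ and $1/\eps\ge2$. Fix such a sequence $(r_n)$, and let $N_j,R_j$ be as in the theorem. Then $R_j\to\infty$.

Fix $A$ and $\eps$, and put $\rho=\rho_{N_j}(\eta)$. We have $\cE(\rho)/\cE(R_j)\to\infty$. Hence $\rho<R_j$ for large $j$, and $\rho/R_j\to0$ by \eqref{doubling}. The normalised indicator function of $B(R_j)$ therefore differs from its convolution with $w_\rho$ by $o(1)$ in $L^1$. This gives
\[
\frac1{|B(R_j)|}\int_{B(R_j)}e^{iS_b}=\frac1{|B(R_j)|}\int_{B(R_j)}\Big(\int e^{iS_b(z+x)}w_\rho(x)\,dx\Big)dz+o(1),
\]
uniformly in $b$. Translation by $z$ does not change the moduli $|b_n|$. So the inner integral is $\gamma(b)+O_A(\eps)$, by Proposition \ref{prop:all}. Letting $\eps\to0$ yields \eqref{char}.

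In the same way, $\one_{B(2R_j)}\lesssim\one_{B(3R_j)}*w_\rho$ and Lemma \ref{lem:bessel} yield \eqref{L2}. Lemma \ref{lem:criterion} completes the proof. \qed

\section{Semi-locality and the number of nodal domains}\label{sec:count}

\subsection{The reciprocal volume}
For $u\in\sH$, put $h(u):=1/|\Omega(u)|$ if $u(0)\neq0$ and $\Omega(u)$ is bounded, and $h(u):=0$ otherwise. Let $h_\cS(u):=h(u)$ if $\Omega(u)$ is regular with type in $\cS$, and $h_\cS(u):=0$ otherwise. Finally, put $h^D:=h\one_{\{d>D\}}$.

These are Borel functions, because $|\Omega(u)|$ and $d(u)$ are lower semicontinuous and regularity with a given type is an open condition. By the Faber--Krahn inequality they are all bounded by a constant depending only on $m$.

\begin{lem}\label{lem:sandwich}
Let $u\in\sH$ and $D>0$, and let $B$ be a ball of radius $R$. Then
\[
0\le\int_Bh(\tau_xu)\,dx-\cN(u,B)\le\int_Bh^D(\tau_xu)\,dx+O(DR^{m-1}).
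\]
The same holds with $h_\cS$ and $\cN(u,\cS,B)$ in the middle expression.
\end{lem}

\begin{proof}
Each counted domain contributes exactly $1$ to the integral. The rest of the integral comes from points $x\in B$ whose domain has closure not contained in $B$. For such a point, either the domain has diameter greater than $D$, or $\dist(x,\partial B)\le D$.
\end{proof}

Apply the lemma to $F_\nu$ with $D=\sqrt R$, and take expectations. Since $h^D\to0$ pointwise as $D\to\infty$, the limits defining our constants exist, and
\begin{equation}\label{const}
c_{NS}(\nu)=\E h(F_\nu),\qquad c(\cS,\nu)=\E h_\cS(F_\nu).
\end{equation}

\subsection{Continuity of $h$}

\begin{lem}\label{lem:alternative}
Let $\nu\ne0$. Almost surely, $\Omega(F_\nu)$ is either bounded or of infinite volume.
\end{lem}

\begin{proof}
If $\nu$ is supported on a hyperplane, then all nodal domains are cylinders and have infinite volume. Suppose that it is not, and write $F=F_\nu$.

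Let $h^*(u):=(1+|\Omega(u)|)^{-1}$ if $\Omega(u)$ is unbounded, and $h^*(u):=0$ otherwise. Let $W\ge1$. An unbounded domain which meets $B(W)$ contributes at most $1$ to $\int_{B(W)}h^*(\tau_xF)\,dx$. Such a domain also meets $\partial B(W)$. It therefore contains a critical point of the restriction $F|_{\partial B(W)}$, namely a maximum point of $|F|$ on the intersection.

As in \cite{NS}, the expected number of these critical points is $O_\nu(W^{m-1})$, by the Kac--Rice formula. Indeed, the covariance of the tangential gradient is bounded below, and the entries of the Hessian of the restriction have bounded variances, uniformly in $W\ge1$. By stationarity, $|B(W)|\,\E h^*(F)\lesssim_\nu W^{m-1}$. Letting $W\to\infty$ gives $h^*(F)=0$ almost surely.
\end{proof}

\begin{prop}\label{prop:cont}
Let $G_j\to F_\nu$ in law in $\sH$, with $\nu\neq0$, and let $D_j\to\infty$. Then
\[
\E h(G_j)\to c_{NS}(\nu),\qquad\E h_\cS(G_j)\to c(\cS,\nu),\qquad\E h^{D_j}(G_j)\to0 .
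\]
In particular, $c_{NS}(\nu)$ is continuous in $\nu$ for weak convergence.
\end{prop}

\begin{proof}
By Skorokhod's theorem we may assume that $G_j\to F:=F_\nu$ almost surely. Almost surely $F(0)\ne0$, the field has no singular zero, and the alternative of Lemma \ref{lem:alternative} holds.

If $|\Omega(F)|=\infty$, then $|\Omega(G_j)|\to\infty$ by Lemma \ref{lem:stable}(a). So all three functionals of $G_j$ tend to $0=h(F)=h_\cS(F)$. If $\Omega(F)$ is bounded, Lemma \ref{lem:stable}(b) gives $h(G_j)\to h(F)$ and $h_\cS(G_j)\to h_\cS(F)$, and $h^{D_j}(G_j)=0$ for large $j$. Now use bounded convergence and \eqref{const}. The last statement follows from Lemma \ref{lem:tight}.
\end{proof}

\subsection{Concluding the proofs for the nodal count}

\begin{proof}[Proof of Theorems \textup{\ref{thm:transfer}(i)} and \textup{\ref{thm:types}}]
Apply Lemma \ref{lem:sandwich} with $B=B(R_j)$ and $D=\sqrt{R_j}$, and divide by $|B(R_j)|$. Then apply Proposition \ref{prop:cont} to $G_j=\tau_xu_j$, with $x$ uniform in $B(R_j)$.
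\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:manifold}(i)}]
Let $\Omega_x$ be the nodal domain of $f_j$ containing $x$. The nodal set has measure zero, so the number of nodal domains is
\[
\int_M|\Omega_x|^{-1}dx=\vol(M)R_j^m\,\E Y_j,\qquad Y_j:=\big(R_j^m|\Omega_x|\big)^{-1}\lesssim1 .
\]
Couple the random base points and frames so that $G_j\to F_\sigma$ almost surely \cite[Corollary 6.12]{Ka}. In the Dirichlet case $R_j\dist(x,\partial M)\to\infty$ in probability. It suffices to argue along subsequences, so we may assume that this too holds almost surely.

On any fixed ball, the rescaled exponential map is a diffeomorphism for large $j$, and it multiplies volumes by $(1+o(1))R_j^{-m}$. The two cases in the proof of Proposition \ref{prop:cont} therefore give $Y_j\to h(F_\sigma)$ almost surely. Bounded convergence and \eqref{const} finish the proof.
\end{proof}

\section{The nodal volume}\label{sec:volume}

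\subsection{Uniform integrability}
We treat two settings together. In the first, $u\in\sH$, $X=B(R+1)$ and $X^+=B(2R)$. In the second, $X=X^+$ is the analytic manifold $(M,R^2g)$ and $u$ solves \eqref{helm} on it. In both, $R$ is large. There is a constant $c_0>0$ such that, for $x\in X$ and $1\le r\le c_0R$, the bound \eqref{DF} holds and
\[
B(x,r)\subset X^+,\qquad c_0r^m\le|B(x,r)\cap X|,\qquad|B(x,r)|\lesssim r^m .
\]
The estimate \eqref{elliptic} also holds, uniformly in $R$.

Fix a continuous function $\chi\ge0$ which vanishes on $[1,\infty)$ and has $\int_{\R^m}\chi(|y|)\,dy=1$. Put
\[
v_u(x):=\int_{\{u=0\}}\chi(\dist(x,y))\,d\cH^{m-1}(y),\qquad
\Theta_L:=\big|\{x\in X:|u(x)|<1/L\}\big|+\frac1L\int_{X^+}u^2 .
\]

\begin{prop}\label{prop:UI}
There are constants $c_1,C_1>0$ such that, if $2\le L\le c_1R$ and $\Theta_L\le c_1R^m$, then
\[
\int_Xv_u\,\one_{\{v_u>C_1L^m\}}\,dx\le C_1\Theta_L .
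\]
\end{prop}

\begin{proof}
Let $\omega$ be the measure with density $\one_{X\cap\{|u|<1/L\}}+L^{-1}u^2\one_{X^+}$. Its total mass is $\Theta_L$. Consider the balls $B(x,r)$ with $x\in X$ and $L\le r\le c_0R$. Call such a ball \emph{heavy} if $\omega(B(x,r))\ge c_0r^m$, and \emph{light} otherwise. If $c_1$ is small, then $L$ and the radii of all heavy balls are at most $c_0R/100$.

Suppose that $B(x,r)$ and $B(x,16r)$ are both light. The first ball contains a point where $|u|\ge1/L\ge1/r$. On the second, $\int u^2\lesssim Lr^m\le r^{m+1}$, and so $\sup_{B(x,8r)}u^2\lesssim r^{m+1}$ by \eqref{elliptic}. Now \eqref{DF} gives
\begin{equation}\label{light}
\cV(u,B(x,r))\lesssim r^m .
\end{equation}

Let $E$ be the set of centres of heavy balls. For $x\in X\setminus E$, the bound \eqref{light} with $r=L$ gives $v_u(x)\le C_1L^m$, if $C_1$ is large. For $x\in E$, choose a heavy ball centred at $x$ whose radius exceeds half the supremum of the heavy radii at $x$. By Vitali's covering lemma, there are disjoint balls $B_i$ among those chosen, of radii $\varrho_i$, such that $E\subset\bigcup_i5B_i$.

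The balls $6B_i$ cover the $1$-neighbourhood of $E$. By the choice of the radii, $6B_i$ and $96B_i$ are light. Fubini's theorem and \eqref{light} give
\[
\int_Xv_u\,\one_{\{v_u>C_1L^m\}}\,dx\lesssim\sum_i\cV(u,6B_i)\lesssim\sum_i\varrho_i^m\lesssim\sum_i\omega(B_i)\le\Theta_L .
\]
Enlarging $C_1$ completes the proof.
\end{proof}

\subsection{Concluding the proof of Theorems \ref{thm:transfer}(ii) and \ref{thm:manifold}(ii)}
Consider first the Euclidean setting. The RWM also holds for $x$ uniform in $X=B(R_j+1)$. By Lemma \ref{lem:stable}(c), $v_{u_j}(x)$ converges in law to $v_{F_\mu}(0)$, whose mean is $c(\mu)$.

We have $\mathbb P(|F_\mu(0)|\le1/L)\le1/L$. Together with \eqref{L2}, this gives $\limsup_j\Theta_L/R_j^m\le C/L$, with $C$ independent of $L$. By Proposition \ref{prop:UI},
\[
\lim_{L\to\infty}\limsup_{j\to\infty}\frac1{|X|}\int_Xv_{u_j}\one_{\{v_{u_j}>C_1L^m\}}=0 .
\]
Hence the mean of $v_{u_j}$ over $X$ tends to $c(\mu)$, and the integral of $v_{u_j}$ over $B(R_j+1)\setminus B(R_j-1)$ is $o(R_j^m)$. It remains to note that, by Fubini's theorem,
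\begin{equation}\label{volsand}
\int_{B(R-1)}v_u\le\cV(u,R)\le\int_{B(R+1)}v_u .
\end{equation}

On $X=(M,R_j^2g)$, the normalisation of $f_j$ replaces \eqref{L2}. In normal coordinates the metrics converge locally uniformly to the Euclidean one, so again $v_{f_j}(x)\to v_{F_\sigma}(0)$ in law. As before, the mean of $v_{f_j}$ tends to $c(\sigma)$. Finally, $\int_X\chi(\dist(x,y))\,dx\to1$ uniformly in $y$. So the nodal volume in the metric $R_j^2g$ is $(c(\sigma)+o(1))R_j^m\vol M$. Dividing by $R_j^{m-1}$ returns us to the metric $g$. \qed

\section{Proof of Theorem \ref{thm:range}}\label{sec:range}
Part (i) follows from Theorems \ref{thm:RWM} and \ref{thm:transfer}, because $\cE_\sigma(R)\asymp R^{1-m}$ and the phases $a^{(j)}$ are arbitrary. We turn to part (ii). Throughout, $R=\beta N^{1/(m-1)}$, and the directions may depend on $N$.

\subsection{Switching off directions}

\begin{lem}\label{lem:ensemble}
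For $0<\kappa<1$ there is $\eps=\eps(m,\beta,\kappa)\in(0,1)$ such that, whatever the directions, one can choose random phases for which $f=f_{N,a}$ has the following properties.
\begin{enumerate}
\item[(a)] $\E f(x)^2\le2$ for all $x$.
\item[(b)] For any points $x_N$, every sequence of $N\to\infty$ has a subsequence along which $\tau_{x_N}f\to F_\nu$ in law, for some $\nu$ of total mass $\gtrsim\kappa^{m-1}$.
\item[(c)] If $|x_N|\le\eps R$, then there is $\zeta\in\Sp$ such that all but a proportion $O(\kappa)$ of the mass of $\nu$ lies within distance $\kappa$ of $\pm\zeta$.
\end{enumerate}
\end{lem}

\begin{proof}
By averaging, some closed cap of radius $\kappa$ contains $r_n$ for $\gtrsim\kappa^{m-1}N$ indices $n$. Declare these indices \emph{single}. For large $N$, divide the sphere into at most $\kappa^mN$ cells of diameter at most $\ell$, where $\ell\lesssim(\kappa^mN)^{-1/(m-1)}$. Within each cell, group the remaining indices into pairs, leaving at most one further single index.

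To each group $p$ attach an independent uniform point $z_p$ of the unit circle. If $p=\{n\}$, put $a_n=z_p$ and $\psi_p=e(\ip{r_n}{\cdot})$. If $p=\{n,n'\}$, put $a_n=z_p$, $a_{n'}=-z_p$ and $\psi_p=e(\ip{r_n}{\cdot})-e(\ip{r_{n'}}{\cdot})$. In both cases write $r_p=r_n$. Then
\[
f=\sqrt{2/N}\,\sum_p\re(z_p\psi_p),\qquad\E f(x)^2=\frac1N\sum_p|\psi_p(x)|^2\le2,
\]
which is (a).

Next, $\psi_p(x+y)=\psi_p(x)e(\ip{r_p}{y})+O(\ell|y|)$. So the covariance of $\tau_{x_N}f$ differs by $o(1)$ from that of $F_{\nu_N}$, where
\[
\nu_N:=\frac1{2N}\sum_p|\psi_p(x_N)|^2(\delta_{r_p}+\delta_{-r_p}).
\]
Pass to a subsequence along which $\nu_N\to\nu$ and the centres of the caps converge to some $\zeta$. The summands of $f$ are independent, centred and $O(N^{-1/2})$. The central limit theorem and Lemma \ref{lem:tight} give $\tau_{x_N}f\to F_\nu$ in law. The indices in the cap contribute mass $\gtrsim\kappa^{m-1}$, which proves (b).

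If $|x|\le\eps R$, every pair satisfies $|\psi_p(x)|\le2\pi\ell|x|\lesssim\eps\beta\kappa^{-m/(m-1)}$. Choose $\eps$ so small that $|\psi_p(x)|^2\le\kappa^m$. The pairs and the further single indices then contribute mass at most $2\kappa^m$, which proves (c).
\end{proof}

Both $c_{NS}$ and $c$ are continuous, and at $\delta_\zeta+\delta_{-\zeta}$ they take the values $0$ and $2$. By compactness and \eqref{cmax}, we can fix $\kappa=\kappa(m)$ so small that every $\nu$ as in (c) satisfies
\begin{equation}\label{deficit}
c_{NS}(\nu)\le\tfrac12c_{NS}(\sigma),\qquad c(\nu)\le c(\sigma)-\alpha,\qquad\text{where }\alpha:=\tfrac12(c(\sigma)-2)>0 .
\end{equation}
From now on $f$ has the random phases of Lemma \ref{lem:ensemble}.

\subsection{The nodal count}
Suppose that no $\delta$ and $N_0$ work. Then along some sequence of $N\to\infty$ there are directions for which
\begin{equation}\label{contra}
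\cN(f_{N,a},B)=(c_{NS}(\sigma)+o(1))|B|,
\end{equation}
uniformly over all phases and all balls $B$, with any centre, whose radius lies in $[R,2R]$.

Put $\phi_N(x):=\E h(\tau_xf)$. These functions are uniformly bounded. Apply Lemma \ref{lem:ensemble} and Proposition \ref{prop:cont} at points which nearly attain the suprema below. Together with \eqref{deficit}, this gives
\begin{equation}\label{sups}
\sup_x\E h^{\sqrt R}(\tau_xf)\to0,\qquad\limsup_{N\to\infty}\sup_{|x|\le\eps R}\phi_N(x)\le\tfrac12c_{NS}(\sigma).
\end{equation}
By the first relation and Lemma \ref{lem:sandwich}, $\E\,\cN(f,B)=\int_B\phi_N+o(R^m)$ for the balls in \eqref{contra}. Let $\phi\in L^\infty(\R^m)$ be a weak-$*$ limit point of the functions $\phi_N(R\,\cdot)-c_{NS}(\sigma)$. Then \eqref{contra} shows that
\[
\phi*\one_{B(t)}=0\qquad\text{for all }t\in[1,2].
\]

By Wiener's Tauberian theorem \cite[Theorem 9.3]{Ru}, $\widehat\phi$ is supported in the set of common zeros of the functions $\widehat{\one_{B(t)}}$, $t\in[1,2]$. This set is empty. Indeed, for each $\xi$ the function $t\mapsto\widehat{\one_{B(1)}}(t\xi)$ is real-analytic and does not vanish at $t=0$. So $\phi=0$. But the second relation in \eqref{sups} gives $\phi\le-\frac12c_{NS}(\sigma)<0$ almost everywhere on $B(\eps)$, a contradiction.

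\subsection{The nodal volume}
Let $X=B(R+1)$ and $\delta:=\alpha\eps^m/8$, and let $L$ be a large constant. We use Lemmas \ref{lem:ensemble} and \ref{lem:stable}(c), again at nearly extremal points. By \eqref{cmax}, $\E\min(v_f(x),C_1L^m)\le c(\sigma)+o(1)$ uniformly in $x$. By \eqref{deficit}, this improves to $c(\sigma)-\alpha+o(1)$ for $|x|\le\eps R$.

Parts (a) and (b) of Lemma \ref{lem:ensemble} also give $\E\Theta_L\lesssim_\kappa R^m/L$ for large $N$. Hence, if $L$ is large and then $N$ is large, the non-negative random variable
\[
Y:=\frac1{|X|}\int_X\min(v_f,C_1L^m)+\sqrt L\,\frac{\Theta_L}{R^m}
\]
has mean at most $c(\sigma)-3\delta$. The thresholds do not depend on the directions, since these were an arbitrary function of $N$.

Choose phases $a'$ for which $Y\le c(\sigma)-3\delta$. Then $\Theta_L\le c(\sigma)R^m/\sqrt L$. For $L$ large, Proposition \ref{prop:UI} applies and gives $\int_Xv_f\le(c(\sigma)-2\delta)|X|$. By \eqref{volsand}, $\cV(f_{N,a'},R)\le(c(\sigma)-\delta)|B(R)|$ for large $N$. This completes the proof of Theorem \ref{thm:range}. \qed

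\section{Proof of Theorem \ref{thm:explicit}}\label{sec:explicit}

\subsection{The active waves}

\begin{lem}\label{lem:lacunary}
Let $(r_n)$ satisfy \eqref{rn}, and let $K\to\infty$ and $R\ge4^K$. Then, for any phases, $(f_{K,a},R)$ satisfies \eqref{L2} and the RWM with measure $\mu$.
\end{lem}

\begin{proof}
Let $w$ be the normalised indicator function of $B(R)$ or of $B(2R)$. For $n\le K$ put $y_n=(4^{n-1},0,\dots,0)$. By \eqref{rn}, translation by $y_n$ fixes $e(\ip{r_l}{\cdot})$ for every $l<n$. For $q\in\{\pm1,\pm2\}$, it multiplies $e(q\ip{r_n}{\cdot})$ by one of the numbers $i,-i,-1$. So, if $|g|\le1$ and $g$ is invariant under this translation, a change of variables gives
\begin{equation}\label{shift}
\Gamma(g,r_n)\lesssim\|w(\cdot+y_n)-w\|_{L^1}\lesssim4^n/R .
\end{equation}

Take $g=e(-\ip{r_l}{\cdot})$ with $l<n$, and expand the square. We obtain
\[
\int f_{K,a}^2\,w\lesssim1+K^{-1}\sum_{n\le K}n4^n/R\lesssim1,
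\]
which is \eqref{L2}. Next, take $g=\exp(i\sum_{l<n}X_l)$ in \eqref{shift}, and apply \eqref{step} for $n=1,\dots,K$. Since $\sum_{n\le K}4^n/R\lesssim1$, we get $\int e^{iS_b}w=\gamma(b)+O_A(K^{-1/2})$ whenever $\|b\|_\infty\le A$. Lemma \ref{lem:criterion} completes the proof.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:explicit}}
By \eqref{rn}, the two terms with indices $2j-1$ and $2j$ satisfy
\begin{equation}\label{pair}
\big|\cos(2\pi\ip{r_{2j}}{x})-\cos(2\pi\ip{r_{2j-1}}{x})\big|\lesssim\min\big(1,\sqrt j\,16^{-j}|x|\big).
\end{equation}
So $u_{2N}$ converges locally uniformly, and its limit $u_\infty\in\sH$ satisfies $|u_\infty(x)|\lesssim\log(2+|x|)$.

Put $K:=\min(N,\lfloor\log_4R\rfloor)$, so that $K\to\infty$ and $R\ge4^K$. If $K<N$, then $R<4^{K+1}$, and $u_N-u_K$ consists of at most two unpaired terms together with pairs of index $j>K/2$. On $B(2R)$, the bound \eqref{pair} gives
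\[
|u_N-u_K|\lesssim1+\sum_{j>K/2}\min\big(1,\sqrt j\,4^{K-2j}\big)\lesssim\log K .
\]
Hence, whether or not $K<N$, with $a_n=(-1)^n$ we have
\[
\sqrt{2/K}\,u_N=f_{K,a}+O\big(K^{-1/2}\log K\big)\qquad\text{on }B(2R).
\]
A uniformly small error affects neither \eqref{L2} nor the RWM. By Lemma \ref{lem:lacunary}, both hold for $(\sqrt{2/K}\,u_N,R)$. Multiplication by a constant does not change the nodal set, so Theorems \ref{thm:transfer} and \ref{thm:types} apply. \qed

\section{Final comments}

\subsection{Rational independence gives no range}\label{sec:norange}
Let $R(N)$ be any function. We build a sequence of directions in blocks. Given $r_1,\dots,r_{N'}$, choose $k$ much larger than $N'$, and $N$ much larger than $k$ with $N-N'-k$ even. Add $k$ directions extremely close to $(1,0,\dots,0)$, and fill the rest of the block with equidistributed pairs of extremely close directions. This can be done so that $\mu_N\to\sigma$ and the whole sequence is linearly independent over $\mathbb Q$.

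Give the $k$ directions the phase $1$, and give the two members of each pair opposite phases. On $B(R(N))$, a multiple of $f_{N,a}$ is then $C^1$-close to $\cos2\pi x_1$. Each of its critical points in the ball is joined to $\partial B(R(N))$ by a segment, parallel to the second axis, on which it does not vanish. A nodal domain inside the ball would contain a critical point, so $\cN(f_{N,a},R(N))=0$. Thus no range $R\ge R(N)$ serves all the sequences allowed in \eqref{RS}.

\subsection{What remains open}
We do not know an explicit sequence of directions which achieves the range of Theorem \ref{thm:range}(i) for all phases. Lemma \ref{lem:lacunary} covers all phases only for $R\ge4^N$. Our theorems give no rate of convergence, and Theorem \ref{thm:manifold}(ii) needs an analytic metric.

Finally, Theorem \ref{thm:transfer}(i) would give \eqref{RS} for arbitrary distinct directions in the plane if the RWM were known for them. That would include the toral eigenfunctions of \cite{Bo14} for all eigenvalues of growing multiplicity. For those, the optimal bound on the sixth moment has appeared only recently \cite{XZ}.

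\end{document}
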